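\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Op}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Lip}{\mathrm{Lip}}

\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem{prop}{Proposition}
\newtheorem{hypo}{Hypothesis}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}

\begin{document}
\title{D\'evissage of a Poisson boundary without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
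\maketitle

\begin{abstract}
The d\'evissage theorem of Angst and Tardif recovers the Poisson boundary of an equivariant diffusion from that of a sub-diffusion and from the limit of the remaining coordinate. We extend it to diffusions with no symmetry. Equivariance can be replaced by the integrability in time of the Lipschitz constants of the coefficients, and the result fails for every weaker modulus of continuity, even for elliptic diffusions. The sub-diffusion assumption can be relaxed as well, under an integral condition whose critical exponent we determine. The regularity assumption, on the contrary, cannot be dropped. As applications, we treat Brownian motion on warped products with arbitrary fibre, and on manifolds with a pole that are neither rotationally symmetric nor pinched.
\end{abstract}

\section{Introduction}

To identify the Poisson boundary of a diffusion, one first finds quantities that converge along almost every path. One must then prove that they exhaust the invariant sigma field, and this is usually the hard step. It has been carried out by potential theory in pinched negative curvature \cite{AS} and for elliptic operators in skew product form \cite{Mur}. For probabilistic approaches, see \cite{Cra}, and \cite{ATU}, where particular manifolds of unbounded curvature are treated by a time change followed by a time reversal.

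\medskip
Angst and Tardif \cite{AT} gave a general tool for this step. They consider a diffusion $(x_t,g_t)$ on $X\times G$, with $G$ a Lie group, such that $g_t$ converges. They assume that $x_t$ is a sub-diffusion, that the dynamics is $G$-equivariant and that bounded harmonic functions are continuous. They conclude that the boundary is generated by that of $x_t$ and by $g_\infty$. The same holds on $X\times G/K$, with $K$ compact, if the process has a lift to $X\times G$ satisfying all these assumptions. The method was applied in this form in \cite{ABT,AT2}. An example in \cite{AT} shows that equivariance cannot simply be omitted.

\medskip
We show here that the group serves only to upgrade almost sure convergence to convergence in total variation. Let $X$ and $Y$ be arbitrary manifolds. With the notation of Sect.~\ref{sec.back}, our first result is the following.

\begin{theoA}[Theorems \ref{theo.main}--\ref{theo.equi} and Proposition \ref{prop.reg} below]
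Let $(x_t,y_t)_{t\ge0}$ be a diffusion on $X\times Y$ satisfying Hypotheses \ref{h.sub} to \ref{h.reg} of Sect.~\ref{sec.hypo}. Then, from every starting point and up to negligible sets,
\begin{equation}\label{eq.dev}
\Inv((x_t,y_t)_{t\ge0})=\Inv((x_t)_{t\ge0})\vee\sigma(y_\infty),
\end{equation}
and the law of $y_\infty$ given $\Inv((x_t)_{t\ge0})$ is absolutely continuous. Hypotheses \ref{h.sub} and \ref{h.conv} are automatic if $y_t$ converges and the diffusion is equivariant under any transitive Lie group action on $Y$. The regularity Hypothesis \ref{h.reg} cannot be removed, even when $Y=G=\R$.
\end{theoA}

This contains both theorems of \cite{AT}, with no lift and no compactness of the stabilizer. The next result replaces equivariance by a condition on the coefficients, and gives the exact threshold.

\begin{theoB}[Theorem \ref{theo.lip} and Proposition \ref{prop.lip} below]
Let $(x_t,y_t)_{t\ge0}$ solve a smooth stochastic differential equation whose $x$-part is autonomous, and assume Hypothesis \ref{h.reg}. Write $dy=\sigma(x,y)dB+b(x,y)dt$ in the charts of a countable atlas of $Y$. If almost surely $y_t$ converges to a point of a chart $U$ such that
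\[
\int_0^\infty\Big(\Lip_U\big(\sigma(x_t,\cdot)\big)^2+\Lip_U\big(b(x_t,\cdot)\big)\Big)\,dt<\infty,
\]
then \eqref{eq.dev} holds from every starting point. If the Lipschitz seminorm is replaced by the seminorm associated with a concave modulus of continuity $\varpi$, the statement remains true if and only if $\varpi(s)=O(s)$.
\end{theoB}

Finally we let the drift of $x_t$ depend on $y_t$, so that there is neither a symmetry nor a sub-diffusion. The role of the latter is taken by the \emph{frozen} diffusions on $X$, obtained by holding $y$ fixed.

\begin{theoC}[Theorem \ref{theo.feed} and Proposition \ref{prop.feed} below]
Assume Hypothesis \ref{h.reg}, and Hypothesis \ref{h.feed} with some exponent $\beta>1$. Then every invariant variable is a function of $y_\infty$ and of the invariant variables of the diffusion frozen at $y_\infty$. In particular, if the frozen diffusions have trivial boundaries, the Poisson boundary is generated by $y_\infty$. This is false for every $\beta<1$.
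\end{theoC}

These conditions are optimal within their scales; we do not claim that they are necessary for an individual diffusion, and we leave the case $\beta=1$ open.

\medskip
Sect.~\ref{sec.frame} states the hypotheses and gives the three counterexamples. Sect.~\ref{sec.proof} contains the proofs of the positive results. In Sect.~\ref{sec.appli} we apply them to Riemannian Brownian motion.

\section{The framework}\label{sec.frame}

\subsection{Geometric and probabilistic setting}\label{sec.back}

Manifolds are smooth, second countable and without boundary. We put $d=\dim Y$ and fix a probability measure $m$ on $Y$ with smooth positive density. A \emph{diffusion} is a Borel family $(\Prob_z)$ of laws on $\Omega=C(\R^+,X\times Y)$ under which the coordinate process $z_t=(x_t,y_t)$ is Markov and starts from $z$. The lifetime is thus infinite. We write $\Prob_\mu$ when the initial law is $\mu$, and $\Prob_{x,\nu}$ when $\mu=\delta_x\otimes\nu$.

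We put $\bz=(z_t)_{t\ge0}$ and $\bx=(x_t)_{t\ge0}\in\Omega^X=C(\R^+,X)$. The Borel sets invariant under all shifts $\theta_s$ form sigma fields $\Inv(\bz)$ on $\Omega$ and $\Inv(\bx)$ on $\Omega^X$. We also need the sigma field $\mathcal J$ of Borel subsets of $\Omega^X\times Y$ invariant under all $\theta_s\times\mathrm{id}$. It contains $\Inv(\bx)\otimes\mathcal B(Y)$. The variable $y_\infty$ is the limit of $y_t$ if it exists, and a cemetery point otherwise.

The bounded harmonic functions are the functions $H(z)=\E_z[Z]$ with $Z$ bounded and invariant. By martingale convergence, $H(z_t)\to Z$ in $L^2(\Prob_\mu)$ for every $\mu$.

A finite signed measure on $X\times Y$ is \emph{admissible} if it is absolutely continuous with respect to $\lambda\otimes m$ for some finite measure $\lambda$. If it is positive, one may take for $\lambda$ its first marginal. Hence mixtures of positive admissible measures are admissible. The total variation norm is denoted by $\|\cdot\|$, and $\T=\R/\Z$.

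\subsection{Convergence, regularity, Lipschitz and feedback conditions}\label{sec.hypo}

Let $I$ be an invariant event on which $y_t$ converges. In the introduction, $I$ has probability one from every starting point.

\begin{hypo}[Sub-diffusion condition]\label{h.sub}
The law $\Prob^X_x$ of $\bx$ under $\Prob_{(x,y)}$ does not depend on $y$.
\end{hypo}

\begin{hypo}[Strong convergence condition]\label{h.conv}
For every $x$ and every probability $\nu\ll m$, the law of $(\bx,y_t)$ under $\Prob_{x,\nu}$ is absolutely continuous with respect to $\Prob^X_x\otimes m$ for all $t<\infty$, and
\[
\lim_{t\to\infty}\big\|\Prob_{x,\nu}\big(I,\,(\bx,y_t)\in\cdot\,\big)-\Prob_{x,\nu}\big(I,\,(\bx,y_\infty)\in\cdot\,\big)\big\|=0 .
\]
\end{hypo}

\begin{hypo}[Regularity condition]\label{h.reg}
Bounded harmonic functions are continuous in $y$ for each fixed $x$.
\end{hypo}

Hypothesis \ref{h.reg} holds for elliptic generators, and more generally under H\"ormander's condition. The conclusion we aim at is the following.

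\begin{defi}
Under Hypothesis \ref{h.sub}, we say that \emph{the d\'evissage holds on $I$} if for every $x\in X$:
\begin{enumerate}
\item[(D1)] for every bounded invariant $Z$ there is a bounded $\Inv(\bx)\otimes\mathcal B(Y)$-measurable $\psi$ such that, for all $y$, $Z=\psi(\bx,y_\infty)$ $\Prob_{(x,y)}$-almost surely on $I$;
\item[(D2)] for all $y$, $\Prob_{(x,y)}(I,(\bx,y_\infty)\in\cdot)\ll\Prob_x^X\otimes m$ on $\Inv(\bx)\otimes\mathcal B(Y)$.
\end{enumerate}
\end{defi}

A \emph{coordinate ball} $U\subset Y$ is the preimage of the open unit ball by a chart whose range contains the closed unit ball.

\begin{hypo}[Lipschitz condition]\label{h.lip}
The generator is $\Op=V_0+\frac12\sum_{i=1}^kV_i^2$, where the $V_i$ are smooth vector fields on $X\times Y$ whose $X$-components do not depend on $y$. On a coordinate ball $U$, put $\sigma=(V_iy^j)_{j\le d,\,1\le i\le k}$, $b=(\Op y^j)_{j\le d}$ and
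\[
\kappa_U(x)=\Lip_U(\sigma(x,\cdot))^2+\Lip_U(b(x,\cdot)).
\]
There is a countable family $\mathcal U$ of coordinate balls such that every path of $I$ satisfies $y_\infty\in U$ and $\int_0^\infty\kappa_U(x_t)dt<\infty$ for some $U\in\mathcal U$.
\end{hypo}

This implies Hypothesis \ref{h.sub}. The same noise may drive both coordinates, and nothing is assumed on the size of $\sigma$ and $b$. The function $\kappa_U$ only measures the defect of equivariance under the translations of the chart.

\begin{hypo}[Feedback condition with exponent $\beta$]\label{h.feed}
The manifold $Y$ is compact and
\[
\Op=\Op^X+\sum_{i\ge1}c_i(x,y)U_i+A_x,\qquad \Op^X=U_0+\tfrac12\sum_{i\ge1}U_i^2,\qquad A_x=V_0+\tfrac12\sum_{j\ge1}V_j^2 .
\]
Here the sums are finite, all data are smooth, the $U_i$ are vector fields on $X$ and the $V_j(x,\cdot)$ are vector fields on $Y$. The diffusions generated by $\Op^X$ and by the frozen operators $\Op^\eta=\Op^X+\sum_ic_i(x,\eta)U_i$, $\eta\in Y$, do not explode. For a fixed metric on $Y$, put $\gamma_l(x)=\sup_y|\nabla_y^lc(x,y)|$ and
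\[
a(x)=\|V_0(x,\cdot)\|_{C^4}+\sum_{j\ge1}\|V_j(x,\cdot)\|_{C^4}^2,\qquad
K_t=1+\int_0^t\gamma_1(x_s)^2ds+\Big(\int_0^t\gamma_2(x_s)^2ds\Big)^{1/2}.
\]
Then $\int_0^\infty a(x_t)K_t^\beta\,dt<\infty$ almost surely, from every starting point.
\end{hypo}

\subsection{Sharpness of the assumptions}

In this subsection $\chi:\R\to[0,1]$ is smooth, supported in $[0,1]$ and equal to $1$ on $[1/3,2/3]$.

\subsubsection{On the Lipschitz condition}

Let $\varpi$ be continuous, increasing and concave with $\varpi(0)=0$. Either $\varpi(s)=O(s)$, and the $\varpi$-seminorm dominates a multiple of the Lipschitz one, or $\varpi(s)/s\to\infty$ as $s\to0$. For $f$ defined on $\T$, put $\|f\|_\varpi=\sup|f|+\sup_{y\ne y'}|f(y)-f(y')|/\varpi(|y-y'|)$, where $|\cdot|$ on $\T$ is the distance to $0$.

\begin{prop}\label{prop.lip}
Suppose that $\varpi(s)/s\to\infty$. There is a smooth elliptic diffusion on $X\times Y=(\R\times\T)\times\T$, with generator of the form required in Hypothesis \ref{h.lip}, such that from every starting point: $\Inv(\bx)$ is trivial, $y_t$ converges,
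\begin{equation}\label{eq.varpi}
\int_0^\infty\big(\|\sigma(x_t,\cdot)\|_\varpi^2+\|b(x_t,\cdot)\|_\varpi\big)dt<\infty\quad\text{almost surely},
\end{equation}
and \eqref{eq.dev} fails. One can arrange either that $b=0$ or that $\sigma$ does not depend on $y$.
\end{prop}

\begin{proof}
The idea is to store a piece of information at finer and finer scales of $y$. Put $\chi_k(r)=\chi(r-k^2)$ and $x=(r,w)$. With independent Brownian motions $B^i$ and sums over $n\ge1$, consider
\[
\left\{\begin{aligned}
dr&=dt+dB^0,\\
dw&=\sum\chi_{2n}(r)\,dB^1+\eps(r)\,dB^2,\\
dy&=\sum\frac{\chi_{2n}(r)}{N_n}\,dB^1+\eps(r)\,dB^3+\sum\frac{k_n}{M_n}\chi_{2n+1}(r)\sin(2\pi M_ny)\,d\Xi .
\end{aligned}\right.
\]
Here $\Xi_t=B^4_t$ or $\Xi_t=t$, according to the variant. The $M_n$ are integers with $M_n\ge2^nN_n$, where $N_1=1$ and $N_{n+1}=N_n+2M_n$. Define $\zeta_n=N_ny-w\in\T$, so that $\zeta_{n+1}-\zeta_n=2M_ny$.

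\emph{Choice of the parameters.} Start from any point with $r=(2n)^2$, and let $T$ be the hitting time of $(2n+2)^2$ by $r$. Let $G_n$ be the event that $r$ stays above $(2n-1)^2+1$ and, after reaching $(2n+1)^2$, stays above $(2n)^2+1$. Since $r$ ever drops by $h$ below its starting point with probability $e^{-2h}$, we have $\Prob(G_n^c)\le2^{-n}$.

Suppose first that $\eps=0$, and condition on a path of $r$ in $G_n$. Until $r$ reaches $(2n+1)^2$, only $\chi_{2n}$ acts. Then $\zeta_n$ is constant, and $M_ny$ receives a Gaussian increment of variance at least $\int\chi_{2n}(r_t)^2dt>0$. From then until $T$, only $\chi_{2n+1}$ acts. Then $w$ is constant, and a lift of $M_ny$ follows the equation $dv=\sin(2\pi v)d\Xi$, run for a time that tends to infinity with $k_n$. As $v$ does not cross $\frac12\Z$, the variable $\zeta_n$ moves by at most $N_n/2M_n\le2^{-n}$.

We claim that $|2M_ny_T|\to0$ in probability as $k_n\to\infty$, uniformly in $M_n$ and in the starting point. If $\Xi$ is Brownian, $|\sin2\pi v_s|$ is a supermartingale by concavity, and $\E\int_0^\infty\sin^2(2\pi v_s)ds\le1/4$. Hence $\E|\sin2\pi v_s|\le1/(2\sqrt s)$. If $\Xi_t=t$, the orbits starting at distance at least $\delta$ from $\Z$ converge uniformly to $\frac12+\Z$. Thanks to the Gaussian increment, the probability of starting closer tends to zero with $\delta$, uniformly. This proves the claim.

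By dominated convergence over the path of $r$, we can fix $k_n$, independently of $M_n$, so that with probability at least $1-2\cdot2^{-n}$ the event $G_n$ occurs and $|\zeta_{n+1}(z_T)-\zeta_n(z_0)|\le2\cdot2^{-n}$. By concavity of $\varpi$,
\[
\big\|M^{-1}\sin(2\pi M\cdot)\big\|_\varpi\le\frac1M+\frac{2\pi}{M\varpi(1/M)}\xrightarrow[M\to\infty]{}0,
\]
so we can then fix $M_n$ with $\|k_nM_n^{-1}\sin(2\pi M_n\cdot)\|_\varpi\le2^{-n}$.

On the window $(2n-1)^2+1\le r\le(2n+2)^2$ the coefficients are Lipschitz. By Gronwall's lemma, the solution stopped on leaving the window converges in probability to the one with $\eps=0$ as the supremum of $\eps$ on the window tends to zero, uniformly in the starting point. The windows are locally finite. Hence there is a smooth $\eps$, with $0<\eps(r)\le\min(1,e^{-r})$, such that for every $n$ and every starting point with $r=(2n)^2$,
\begin{equation}\label{eq.step}
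\Prob\big(|\zeta_{n+1}(z_T)-\zeta_n(z_0)|>3\cdot2^{-n}\big)\le3\cdot2^{-n}.
\end{equation}

\emph{Properties of the diffusion.} It is elliptic since $\eps>0$. The integrand of \eqref{eq.varpi} is a bounded function of $r_t$, integrable on $\R^+$, and $r_t\to\infty$ with Green density at most $1$. This gives \eqref{eq.varpi} and the convergence of $y_t$. Given the path of $r$, the process $w$ is a Brownian motion on $\T$ run with a divergent clock. So a bounded harmonic function of $(r,w)$ does not depend on $w$. It then solves $H''+2H'=0$ and is constant. Thus $\Inv(\bx)$ is trivial.

Let $T_n$ be the hitting time of $(2n)^2$ by $r$. By \eqref{eq.step}, the strong Markov property and the Borel--Cantelli lemma, $\zeta_\infty=\lim\zeta_n(z_{T_n})$ exists almost surely. It is an invariant variable. Suppose that $\zeta_\infty=\psi(y_\infty)$ almost surely from one starting point. By the strong maximum principle applied to $z\mapsto\Prob_z(\zeta_\infty\ne\psi(y_\infty))$, this holds from all starting points. But adding $1/2$ to $w_0$ leaves the path of $y$ unchanged and adds $1/2$ to $\zeta_\infty$, a contradiction.
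\end{proof}

\subsubsection{On the feedback condition}

\begin{prop}\label{prop.feed}
There is a diffusion on $\R^2\times\T$ which satisfies H\"ormander's condition and Hypothesis \ref{h.feed} for every $\beta<1$, whose frozen diffusions all have trivial boundary, and whose invariant sigma field is strictly larger than $\sigma(y_\infty)$.
\end{prop}

\begin{proof}
Put $N_n=\lceil e^{(n+2)^2}\rceil$ and $\Phi(r,y)=\sum_{n\ge1}4n\,\chi(r-n)\cos2\pi(N_ny+3r)$. With $x=(r,w)$, consider
\[
dr=dt,\qquad dw=e^{-r}dB+\partial_r\Phi(r,y)\,w\,dt,\qquad dy=e^{-r^2}dB'.
\]
If $y$ is frozen at $\eta$, then $e^{-\Phi(r_t,\eta)}w_t$ is a Brownian motion run with the clock $\int e^{-2\Phi(r,\eta)-2r}dr$. This clock diverges, because $\Phi(\cdot,\eta)\le-2n$ on a subset of $[n,n+1]$ of measure $1/9$. So bounded $\Op^\eta$-harmonic functions do not depend on $w$, and are therefore constant.

For the true process, shift the time origin so that $r_t=t$, and put $\Gamma_t=\int^t\partial_r\Phi(s,y_s)ds$. For large $n$ and $n\le s\le t\le n+1$, the Gaussian characteristic function gives
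\[
\big|\E[\partial_r\Phi(t,y_t)\mid y_s]\big|\le Cn\exp\big(-e^{4n}(t-s)\big).
\]
Hence $\E(\Gamma_t-\Gamma_n)^2\le Cn^2e^{-4n}$. Since $\Gamma$ is $Cn$-Lipschitz on $[n,n+1]$, a grid of mesh $n^{-3}$ shows that $\sum_n\E\sup_{[n,n+1]}|\Gamma_t-\Gamma_n|<\infty$. So $\Gamma_t$ converges, and so does $w_t=e^{\Gamma_t}(w_0+\int^te^{-\Gamma_s-s}dB_s)$. Given the path of $y$, the limit $w_\infty$ is a non-degenerate Gaussian variable, so it is not a function of $y_\infty$.

Finally $c=e^rw\,\partial_r\Phi$ and $w_t$ is bounded, so $K_t\le e^{2t^2+O(t)}$, while $a(x_t)=Ce^{-2t^2}$.
\end{proof}

\subsubsection{On the regularity condition}

In \cite{AT} this condition is motivated by an example of Gou\"ezel, a deterministic system in discrete time with a specially chosen initial law. The next example shows that it is needed in the theorem itself. It rests on the familiar fact that the partial sums of a random series may determine its terms when the total sum does not.

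\begin{prop}\label{prop.reg}
There is a smooth diffusion on $X\times\R$, with $X$ an open subset of $\R^2$, which is equivariant under the translations of $\R$, such that $\Inv(\bx)$ is trivial and $y_t$ converges from every starting point, and for which \eqref{eq.dev} fails from some starting point.
\end{prop}

\begin{proof}
Let $B$ be a real Brownian motion. Choose $0=t_{-1}<t_0<t_1<\cdots$ increasing to infinity so fast that, with probability at least $9/10$, all the signs $s_n=\mathrm{sign}\,B_{t_n}$ agree with the independent fair signs $s_n'=\mathrm{sign}(B_{t_n}-B_{t_{n-1}})$. Let $p_n=(t_n,0)$, $X=\R^2\setminus\{p_n:n\ge0\}$ and $x_t=x_0+(t,B_t)$. This process avoids the points $p_n$ and has a trivial boundary. Fix an irrational $\eps_0\in(0,1/2)$, put $\eps_n=2^{-n}$ for $n\ge1$, and let $y_t-y_0$ be the integral along the path $x$ of the smooth closed form
\[
\frac1{2\pi}\sum_{n\ge0}\eps_n\,d\arg(x-p_n).
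\]
The diffusion $(x_t,y_t)$ is equivariant. Each winding angle is bounded by $2\pi$ and converges, so $y_t$ converges.

Start from $x_0=0$, $y_0=0$, and put $\alpha_n(r,w)=\arctan(w/(r-t_n))$. For $t\notin\{t_n\}$,
\[
y_t-\frac1{2\pi}\sum_n\eps_n\alpha_n(x_t)=-\frac12\sum_{t_n<t}\eps_ns_n,\qquad y_\infty=-\frac12\sum_n\eps_ns_n .
\]
The event that the first expression lies in $-\eps_0/2+\mathbb Q$ for almost every large $t$ is invariant, and it coincides almost surely with $\{s_0=1\}$. On the other hand, given $s_0'$, the variable $-\frac12\sum\eps_ns_n'$ is uniform on an interval of length $1$, and the two possible intervals overlap on a length $1-\eps_0$. So every function of $y_\infty$ differs from $s_0$ with probability at least $(1-\eps_0)/2-1/10>0$.
\end{proof}

\section{Proof of the main results}\label{sec.proof}

\subsection{Starting from convergence in variation}

\begin{theo}\label{theo.main}
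Assume Hypotheses \ref{h.sub} and \ref{h.conv}. For every admissible probability $\mu$ with first marginal $\lambda$, properties (D1) and (D2) hold with $\Prob_\mu$ and $\Prob^X_\lambda$ in place of $\Prob_{(x,y)}$ and $\Prob_x^X$. If Hypothesis \ref{h.reg} also holds, then the d\'evissage holds on $I$.
\end{theo}

We begin with two lemmas, neither of which requires a sub-diffusion.

\begin{lemma}\label{lem.reg}
Under Hypothesis \ref{h.reg}, an invariant event that is negligible for $\Prob_{x,m}$ is negligible for every $\Prob_{(x,y)}$.
\end{lemma}

\begin{proof}
Its probability is a continuous function of $y$ that vanishes $m$-almost everywhere.
\end{proof}

\begin{lemma}\label{lem.key}
Suppose that for every $x$ and every probability $\nu\ll m$, the law of $z_t$ under $\Prob_{x,\nu}$ is admissible for all $t$, and
\begin{equation}\label{eq.tv}
\lim_{t\to\infty}\big\|\Prob_{x,\nu}\big(I,\,(x_t,y_t)\in\cdot\,\big)-\Prob_{x,\nu}\big(I,\,(x_t,y_\infty)\in\cdot\,\big)\big\|=0 .
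\end{equation}
Let $\mu$ be an admissible probability and $Z$ a bounded invariant variable. Then there is a bounded $\mathcal J$-measurable $\psi$ such that $Z=\psi(\bx,y_\infty)$ $\Prob_\mu$-almost surely on $I$.
\end{lemma}

\begin{proof}
By linearity and dominated convergence, \eqref{eq.tv} extends to every admissible signed initial measure. Let $H(z)=\E_z[Z]$, $M_t=H(z_t)$ and $W_t=\ind_IH(x_t,y_\infty)$. For fixed $s$, the signed measure $\mu_s(dz)=H(z)\Prob_\mu(z_s\in dz)$ is admissible. Since $I$ and $y_\infty$ are invariant, the Markov property gives
\[
\E_\mu\big[M_s(W_t-\ind_IM_t)\big]=\E_{\mu_s}\big[\ind_I\big(H(x_{t-s},y_\infty)-H(x_{t-s},y_{t-s})\big)\big]\xrightarrow[t\to\infty]{}0 .
\]
Thus $\E_\mu[M_sW_t]\to\E_\mu[\ind_IM_sZ]$. The $W_t$ are uniformly bounded and $M_s\to Z$ in $L^2$, so $\E_\mu[ZW_t]\to\E_\mu[\ind_IZ^2]$. Testing \eqref{eq.tv} against $H^2$ gives also $\E_\mu[W_t^2]\to\E_\mu[\ind_IZ^2]$. Therefore $W_t\to\ind_IZ$ in $L^2(\Prob_\mu)$.

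Put $\psi_T(\bx,y)=\frac1T\int_0^TH(x_t,y)dt$. Then $\psi_T(\bx,y_\infty)\to Z$ on $I$ in $L^2$, hence almost surely along a sequence $T_n\to\infty$. Let $\psi=\limsup_n\psi_{T_n}$. A shift by $s$ changes $\psi_T$ by at most $2s\sup|H|/T$, so $\psi$ is $\mathcal J$-measurable.
\end{proof}

Passing from $\mathcal J$ to $\Inv(\bx)\otimes\mathcal B(Y)$ is akin to exchanging an intersection and a supremum of sigma fields. Such an exchange is false in general but valid under a product measure, see \cite{vW}.

\begin{proof}[Proof of Theorem \ref{theo.main}]
Hypothesis \ref{h.conv} implies the assumptions of Lemma \ref{lem.key}, which provides a function $\psi$. Absolute continuity passes to limits in variation and to mixtures, so
\begin{equation}\label{eq.ac}
\Prob_\mu\big(I,\,(\bx,y_\infty)\in\cdot\,\big)\ll\Prob_\lambda^X\otimes m
\end{equation}
on all Borel sets. This gives (D2). Let $(e_k)$ be an orthonormal basis of $L^2(m)$. The functions $f_k(\bx)=\int\psi(\bx,y)e_k(y)m(dy)$ are shift invariant, and $\psi=\sum f_k\otimes e_k$ in $L^2(\Prob^X_\lambda\otimes m)$. So $\psi$ agrees almost everywhere with a bounded $\Inv(\bx)\otimes\mathcal B(Y)$-measurable function, which may replace it by \eqref{eq.ac}. This gives (D1).

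For the last assertion, take $\mu=\delta_x\otimes m$. Apply Lemma \ref{lem.reg} to the invariant events $I\cap\{Z\ne\psi(\bx,y_\infty)\}$ and $I\cap\{(\bx,y_\infty)\in N\}$, where $N\in\Inv(\bx)\otimes\mathcal B(Y)$ is negligible.
\end{proof}

\begin{remark}
If bounded harmonic functions are jointly continuous, take $\mu=\lambda\otimes m$ with $\lambda$ of full support. The same argument then gives one function $\psi$ for all starting points.
\end{remark}

\subsection{The equivariant case}

\begin{theo}\label{theo.equi}
Let a Lie group $G$ act smoothly and transitively on $Y$. Suppose that for all $g\in G$, the law of $(x_t,gy_t)_{t\ge0}$ under $\Prob_{(x,y)}$ is $\Prob_{(x,gy)}$. Then Hypotheses \ref{h.sub} and \ref{h.conv} hold with $I=\{y_t\text{ converges}\}$. If $y_t$ converges almost surely from every point, the d\'evissage holds if and only if Hypothesis \ref{h.reg} does.
\end{theo}

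\begin{proof}
Hypothesis \ref{h.sub} follows from transitivity. Fix $o\in Y$, a right Haar measure $dg$ and a probability $\nu\ll m$. The orbit maps are surjective submersions. So there is a probability $\rho(g)dg$ whose images $\nu_y$ under $g\mapsto gy$ satisfy $\nu_o=\nu$, and $\nu_y\ll m$ for all $y$. If $y_n\to y$, then $y_n=g_ny$ with $g_n\to e$, and
\[
\|\nu_{y_n}-\nu_y\|\le\int_G|\rho(gg_n^{-1})-\rho(g)|\,dg\longrightarrow0 .
\]
By equivariance, the law of $(\bx,y_t)$ under $\Prob_{x,\nu}$ is $\E_{(x,o)}[\delta_{\bx}\otimes\nu_{y_t}]$. As $I$ is $G$-invariant, its restriction to $I$ is $\E_{(x,o)}[\ind_I\,\delta_{\bx}\otimes\nu_{y_t}]$, also for $t=\infty$. Hypothesis \ref{h.conv} follows by dominated convergence, and Theorem \ref{theo.main} gives the ``if'' part.

Conversely, assume (D1) and (D2), and let $k$ be the density in (D2) at $(x,o)$. Then
\[
H(x,go)=\int\psi(\bx,g\eta)\,k(\bx,\eta)\,\Prob^X_x(d\bx)\,m(d\eta).
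\]
This is continuous in $g$, because $g\mapsto g_*\nu$ is continuous in variation for every $\nu\ll m$. The orbit map is open, so $H(x,\cdot)$ is continuous.
\end{proof}

Under the lifting hypothesis of \cite{AT}, the process on $X\times G/K$ is equivariant and convergent. Its bounded harmonic functions lift to $X\times G$, so they are continuous. Both theorems of \cite{AT} are thus special cases of Theorem \ref{theo.equi}.

\subsection{Removing the equivariance}

\begin{theo}\label{theo.lip}
Under Hypotheses \ref{h.reg} and \ref{h.lip}, the d\'evissage holds on $I$.
\end{theo}

The translations of the previous proof will be replaced by the stochastic flow in the fibre. We need a variant, for injective maps, of results of Davydov \cite{Dav} and of Aleksandrova, Bogachev and Pilipenko \cite{ABP}.

\begin{lemma}\label{lem.var}
Let $F_n$ be $C^1$ diffeomorphisms of $\R^d$ converging in $W^{1,1}_{\rm loc}$ to a map $F$ with $\det DF\ne0$ almost everywhere. Then $\|(F_n)_*\nu-F_*\nu\|\to0$ for every finite absolutely continuous measure $\nu$.
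\end{lemma}

\begin{proof}
Write $\lambda_B$ for the Lebesgue measure on a set $B$, and fix $\eps\in(0,1)$. For almost every $u$, the affine map $\ell(v)=F(u)+DF(u)(v-u)$ is invertible, and the averages of $|F-\ell|/r$ and of $|DF-DF(u)|$ on $B=B(u,r)$ tend to zero with $r$ \cite[Sect.~6.1]{EG}. Put $G_n=\ell^{-1}\circ F_n$. For all small $r$, and then all large $n$, there is thus a set $B_n\subset B$ with $|B_n|\ge(1-\eps)|B|$ on which
\[
|G_n(v)-v|\le\eps r,\qquad|\det DG_n(v)|\ge(1+\eps)^{-1}.
\]
As $G_n$ is injective, $(G_n)_*\lambda_{B_n}\le(1+\eps)\lambda_{B(u,(1+\eps)r)}$. The masses of these two measures differ by at most $C_d\eps|B|$. Hence $\|(G_n)_*\lambda_B-\lambda_B\|\le C_d'\eps|B|$, and
\[
\limsup_{n,n'\to\infty}\|(F_n)_*\lambda_B-(F_{n'})_*\lambda_B\|\le2C_d'\eps|B|.
\]
By Vitali's theorem, a bounded open set $O$ is, up to a null set, a countable disjoint union of such balls. As $\eps$ is arbitrary, $(F_n)_*\lambda_O$ is a Cauchy sequence. By linearity and density in $L^1$, so is $(F_n)_*\nu$. Its limit is $F_*\nu$, since $F_n\to F$ locally in measure.
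\end{proof}

\begin{proof}[Proof of Theorem \ref{theo.lip}]
\emph{Step 1: a model on $X\times\R^d$.} Let $U$ be a coordinate ball, $U'$ a smaller concentric ball, and $\xi\in C_c^\infty(U)$ equal to $1$ near $\overline{U'}$. Put
\[
\tilde\sigma(x,y)=\sigma(x,0)+\xi(y)\big(\sigma(x,y)-\sigma(x,0)\big),\qquad y\in\R^d,
\]
and define $\tilde b$ likewise. Let $x_t$ solve its autonomous equation, driven by a Brownian motion $B$, and let $\phi_t(u)$ solve
\[
d\phi_t=\tilde\sigma(x_t,\phi_t)dB_t+\tilde b(x_t,\phi_t)dt,\qquad\phi_0=u .
\]
This defines a diffusion $\tilde\Prob$ on $X\times\R^d$ whose generator is $\Op$ on $X\times U'$. The coefficients and all their $y$-derivatives are bounded in $y$, locally uniformly in $x$. So $(\phi_t)$ has a version that is a flow of smooth diffeomorphisms of $\R^d$ \cite[Theorem 4.6.5]{Kun}. The law of $(\bx,y_t)$ under $\tilde\Prob_{x,\nu}$ is $\E[\delta_\bx\otimes(\phi_t)_*\nu]$, which gives the first half of Hypothesis \ref{h.conv}. We now prove the second half on
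\[
\tilde I=\{S_\infty<\infty,\ y_t\text{ converges}\},\qquad\text{where }S_t=\int_0^t\kappa_U(x_s)ds .
\]

Let $\tau=\inf\{t:S_t\ge R\}$. Write $\phi_t(u)=u+T_t+\Delta_t(u)$, where $T_t=\int_0^t\sigma(x_s,0)dB_s+\int_0^tb(x_s,0)ds$. The diffusion and drift coefficients of $\Delta$ are $O(\sqrt{\kappa_U})$ and $O(\kappa_U)$. So $\Delta_{t\wedge\tau}(u)$ converges almost surely, and is bounded in $L^2$ uniformly in $t$ and $u$. With $D=D_y$, the matrix $J_t=D\phi_t(u)$ satisfies
\begin{gather*}
dJ=\sum_iD\tilde\sigma_i\,J\,dB^i+D\tilde b\,J\,dt,\\
d\log\det J=\sum_i\mathrm{tr}(D\tilde\sigma_i)\,dB^i+\mathrm{tr}\Big(D\tilde b-\tfrac12\sum_i(D\tilde\sigma_i)^2\Big)dt,
\end{gather*}
where $|D\tilde\sigma|^2+|D\tilde b|\le C\kappa_U$. By It\^o's formula, $e^{-C'S_t}|J_t|^2$ is a supermartingale for a suitable $C'$. So $J_{t\wedge\tau}$ is bounded in $L^2$ uniformly in $t$ and $u$, and is almost surely bounded in $t$. The two equations then show that it converges almost surely to an invertible matrix.

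It follows that $\Delta_{t\wedge\tau}$ and $J_{t\wedge\tau}$ converge in $L^1(\Prob\otimes du)$ on bounded sets of $u$. From any sequence $t_n\to\infty$ we can thus extract a subsequence along which, almost surely on $E_R=\{\tau=\infty,\ T_t\text{ converges}\}$, the maps $\phi_{t_n}$ converge in $W^{1,1}_{\rm loc}$ to $\phi_\infty$, with $\det D\phi_\infty\neq0$ almost everywhere. Lemma \ref{lem.var} and dominated convergence give
\[
\E\big[\ind_{E_R}\|(\phi_t)_*\nu-(\phi_\infty)_*\nu\|\big]\xrightarrow[t\to\infty]{}0 .
\]
For each $u$, the increasing union of the $E_R$ coincides almost surely with the event that the path $(x_t,\phi_t(u))_{t\ge0}$ lies in $\tilde I$. Letting $R\to\infty$, we obtain Hypothesis \ref{h.conv} for the model.

\emph{Step 2: the law of $z_n$ under $\Prob_{x,m}$ is admissible.} By local uniqueness, $\Prob_z$ and $\tilde\Prob_z$ agree until the exit from $X\times U'$. So the diffusion killed at this exit preserves admissibility. Cover $Y$ by countably many balls $U'$ as in Step 1. For every path, $[0,n]$ can be cut at finitely many rational times into intervals on each of which $y_t$ stays in one of these balls. There are countably many such patterns, and by the Markov property the law of $z_n$ restricted to each of them is admissible.

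\emph{Step 3: conclusion.} Fix $U\in\mathcal U$ and $U'$ with $\Prob_{x,m}(y_\infty\in U')>0$. Let $\mu$ be the admissible probability on $X\times U'$ proportional to $\sum_n2^{-n}\Prob_{x,m}(z_n\in\cdot\,,\ y_n\in U')$. Its first marginal $\lambda$ satisfies $\Prob^X_\lambda\ll\Prob^X_x$ on $\Inv(\bx)$. Given a bounded invariant $Z$, define an invariant variable $\tilde Z$ for the model by $\tilde Z(\omega)=Z(\theta_n\omega)$ if $\omega$ stays in $X\times U'$ from some time $n$ on, and $\tilde Z(\omega)=0$ otherwise. Apply the first part of Theorem \ref{theo.main} to $\tilde\Prob_\mu$, $\tilde I$ and $\tilde Z$.

On the event $\{y_t\in U'\text{ for all }t\ge n\}$, the law of $\theta_n\omega$ under $\Prob_{x,m}$ is dominated by a multiple of $\tilde\Prob_\mu$. Hence (D1) and (D2) hold under $\Prob_{x,m}$ on the event $\{(\bx,y_\infty)\in\Sigma\}$, where
\[
\Sigma=\Big\{\int_0^\infty\kappa_U(x_t)dt<\infty\Big\}\times U'\in\Inv(\bx)\otimes\mathcal B(Y).
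\]
Countably many such events, given by sets $\Sigma_j$ with functions $\psi_j$, cover $I$ almost surely. Put $\psi=\psi_j$ on $\Sigma_j\setminus\bigcup_{i<j}\Sigma_i$ and $\psi=0$ elsewhere, and truncate $\psi$ at $\sup|Z|$. Lemma \ref{lem.reg} transfers (D1) and (D2) to every $\Prob_{(x,y)}$.
\end{proof}

\subsection{Removing the sub-diffusion}

Let $\Prob^\eta_x$ be the law on $\Omega^X$ of the diffusion generated by $\Op^\eta$, and let $\Pi_x=\Prob^\eta_x(d\bx)\,m(d\eta)$.

\begin{theo}\label{theo.feed}
Assume Hypothesis \ref{h.reg}, and Hypothesis \ref{h.feed} with $\beta>1$. Then $y_t$ converges almost surely. For every $x$ and every bounded invariant $Z$, there is a bounded $\mathcal J$-measurable $\psi$ such that $Z=\psi(\bx,y_\infty)$ $\Prob_{(x,y)}$-almost surely for all $y$. On $\mathcal J$, the law of $(\bx,y_\infty)$ under $\Prob_{(x,y)}$ is absolutely continuous with respect to $\Pi_x$.

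In particular, if $\Inv(\bx)$ is $\Prob_x^\eta$-trivial for almost every $\eta$, then $\Inv(\bz)=\sigma(y_\infty)$ up to $\Prob_{(x,y)}$-negligible sets.
\end{theo}

We compare the true law with the frozen one by showing that their ratio has an integrable time derivative, in the spirit of Cook's method in scattering theory. Dividing by the frozen likelihood is the transformation of robust filtering \cite{Cla}. We use the smoothness of stochastic flows, differentiation of stochastic integrals in a parameter, and the It\^o--Wentzell formula \cite[Chap.~3 and 4]{Kun}.

\begin{proof}
Embed $Y$ in a Euclidean space, and extend the $V_j(x,\cdot)$ by means of a fixed tubular neighbourhood and cut-off. The It\^o diffusion and drift coefficients of $y$ then have $C^3$ norms $O(\sqrt a)$ and $O(a)$. As $\int_0^\infty a(x_t)dt<\infty$, the process $y_t$ converges.

Under a probability $\Q$, let $B$ and $B'$ be independent Brownian motions. Let $x_t$ be the $\Op^X$-diffusion started at $x$ and driven by $B$, and let $\phi_t$ be the flow of diffeomorphisms of $Y$ defined by $d\phi=V_0(x_t,\phi)dt+\sum V_j(x_t,\phi)\circ dB'^j$. Put $\hat c_s(u)=c(x_s,\phi_s(u))$ and
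\[
\ell_t(u)=\int_0^t\hat c_s(u)\cdot dB_s-\frac12\int_0^t|\hat c_s(u)|^2ds,\qquad D_t(u)=e^{\ell_t(u)} .
\]
Define $\mathcal E_t(\eta)$ like $D_t(u)$, with $c(x_s,\eta)$ in place of $\hat c_s(u)$. By Girsanov's theorem and non-explosion, up to time $t$ the process $(x_s,\phi_s(u))$ has law $\Prob_{(x,u)}$ under $D_t(u)\Q$, and $(x_s)$ has law $\Prob_x^\eta$ under $\mathcal E_t(\eta)\Q$. In particular the law of $z_t$ under $\Prob_{x,\nu}$ is admissible for all $\nu\ll m$.

Suppose now that $\nu=\rho_0m$ with $\rho_0$ smooth, and let $\rho_t$ be the density of $(\phi_t)_*(D_t\rho_0m)$. Let $\tau=\inf\{t:\int_0^ta(x_s)K_s^\beta ds\ge R\}$.

\emph{Step 1.} We prove that
\begin{equation}\label{eq.cook}
\E_\Q\int_0^\tau a(x_t)\,\|\rho_t\|_{W^{2,1}}\,dt<\infty .
\end{equation}
In terms of the derivatives of the extended flow, put
\[
\Psi_t(u)=1+|(D\phi_t)^{-1}|^{12}+\sum_{l=1}^3|D^l\phi_t|^{12/l}.
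\]
Differentiating twice the relation $\rho_t\circ\phi_t=D_t\rho_0/\mathrm{Jac}\,\phi_t$ and changing variables, we get, for a fixed integer $N$,
\begin{equation}\label{eq.sob}
\|\rho_t\|_{W^{2,1}}\le C\int_Y\Psi_t^N\big(1+|\nabla\ell_t|^2+|\nabla^2\ell_t|\big)D_t\,dm .
\end{equation}
Fix $u$ and a horizon $T$, and work under $D_T(u)\Q$. There $W=B-\int\hat c_s(u)ds$ and $B'$ are independent Brownian motions on $[0,T]$. Call a variable \emph{moderate} if each of its moments is bounded independently of $u$ and $T$.

By the chain rule, the diffusion and drift coefficients of $D^l\phi_t$ are $O(\sqrt a\,\Psi^{l/12})$ and $O(a\Psi^{l/12})$. The same holds for $(D\phi_t)^{-1}$ with $l=1$. So for each $p\ge1$, $\exp(-C_p\int_0^ta)\Psi_t^p$ is a supermartingale for a suitable $C_p$. Since $\int_0^\tau a\le R$, the maximal inequality shows that $\Psi^*=\sup_{t\le\tau\wedge T}\Psi_t$ is moderate. Next,
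\[
\nabla\ell_t=\int_0^t\nabla\hat c\cdot dW,\qquad\nabla^2\ell_t=\int_0^t\nabla^2\hat c\cdot dW-\int_0^t\sum_i\nabla\hat c_i\otimes\nabla\hat c_i\,ds,
\]
with $|\nabla\hat c|\le C\gamma_1\Psi$ and $|\nabla^2\hat c|\le C(\gamma_1+\gamma_2)\Psi$.

Let $M$ be a continuous local martingale with $M_0=0$ and $d\langle M\rangle\le C\Psi^2dk$, where $k$ is continuous, adapted and non-decreasing, with $k_0=1$. Put $M'=\int k^{-\beta/2}dM$. Integration by parts gives $|M_t|\le2k_t^{\beta/2}\sup_{s\le t}|M'_s|$, and $\langle M'\rangle_{\tau\wedge T}\le C\Psi^{*2}/(\beta-1)$. By the Burkholder--Davis--Gundy inequality, $\sup_{t\le\tau\wedge T}|M_t|k_t^{-\beta/2}$ is moderate. We apply this to $\nabla\ell$ with $k=1+\int\gamma_1^2\le K$, and to the martingale part of $\nabla^2\ell$ with $k=1+\int(\gamma_1^2+\gamma_2^2)\le K^2$. We obtain a moderate variable $\Theta$ such that
\[
\Psi_t^N\big(1+|\nabla\ell_t|^2+|\nabla^2\ell_t|\big)\le\Theta K_t^\beta,\qquad t\le\tau\wedge T .
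\]
By \eqref{eq.sob} and the definition of $\tau$, the part of \eqref{eq.cook} with $t\le T$ is at most $CR\sup_u\E_\Q[D_T(u)\Theta]$. This is bounded independently of $T$, which proves \eqref{eq.cook}.

\emph{Step 2.} For $f\in C^\infty(Y)$, apply the It\^o--Wentzell formula to $D_t(u)\,(f/\mathcal E_t)(\phi_t(u))$. The terms in $c\cdot dB$ cancel, and so do those in $|c|^2dt$. There is no other bracket, since $B$ and $B'$ are independent. We are left with
\[
d\Big[D_t\,\frac f{\mathcal E_t}(\phi_t)\Big]=D_t\,A_{x_t}\Big(\frac f{\mathcal E_t}\Big)(\phi_t)\,dt+D_t\sum_{j\ge1}V_j\Big(\frac f{\mathcal E_t}\Big)(\phi_t)\,dB'^j_t .
\]
On bounded time intervals, and until $x$ leaves a compact set, the integrands have bounded moments of all orders, uniformly in $u$. These exit times depend only on $B$, so conditioning on $B$ removes the last term. We integrate against $\rho_0(u)m(du)$ and let $f$ range over a countable dense family. With $A^*_x$ the adjoint of $A_x$ in $L^2(m)$, this gives
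\[
q_t:=\frac{\E_\Q[\rho_t\mid B]}{\mathcal E_t}=\rho_0+\int_0^t\frac{g_s}{\mathcal E_s}\,ds,\qquad g_s:=\E_\Q[A^*_{x_s}\rho_s\mid B].
\]

\emph{Step 3.} Let $\hat\Pi$ be the law of $(\bx,B,\eta)$, on the canonical space, whose restriction to time $t$ is $\mathcal E_t(\eta)\,\Q\otimes m$. Its $(\bx,\eta)$-marginal is $\Pi_x$. Since $\|A_x^*\rho\|_{L^1}\le Ca(x)\|\rho\|_{W^{2,1}}$, estimate \eqref{eq.cook} gives
\[
\E_{\hat\Pi}\int_0^\tau\frac{|g_s|}{\mathcal E_s}\,ds=\E_\Q\int_0^\tau\|g_s\|_{L^1(m)}\,ds<\infty .
\]
So $\ind_{t<\tau}\,q_t$ converges in $L^1(\hat\Pi)$ to some $q^*$. By construction, the image of $\ind_{t<\tau}\,q_t\hat\Pi$ under $((x_s)_{s\le t},\eta)$ is the law of $((x_s)_{s\le t},y_t)$ under $\Prob_{x,\nu}$, restricted to $\{t<\tau\}$. Test this against a bounded function of $(x_s)_{s\le t_0}$ times a continuous function of $\eta$, and let $t\to\infty$. We find that the $(\bx,\eta)$-marginal of $q^*\hat\Pi$ is the law of $(\bx,y_\infty)$ restricted to $\{\tau=\infty\}$. This law is therefore absolutely continuous with respect to $\Pi_x$. Taking images under $(x_t,\eta)$, we also get
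\[
\limsup_{t\to\infty}\big\|\Prob_{x,\nu}((x_t,y_t)\in\cdot)-\Prob_{x,\nu}((x_t,y_\infty)\in\cdot)\big\|\le2\,\Prob_{x,\nu}(\tau<\infty).
\]
Let $R\to\infty$. We obtain \eqref{eq.tv} with $I=\{y_t\text{ converges}\}$, and $\Prob_{x,\nu}((\bx,y_\infty)\in\cdot)\ll\Pi_x$. Both facts extend to every $\nu\ll m$ by density in $L^1(m)$.

Lemmas \ref{lem.key} and \ref{lem.reg} now give the first part of the theorem. In the last case, put $\bar\psi(\eta)=\E_x^\eta[\psi(\bx,\eta)]$. The set $\{\psi\ne\bar\psi\}$ belongs to $\mathcal J$ and is $\Pi_x$-negligible, so $Z=\bar\psi(y_\infty)$ almost surely.
\end{proof}

\section{Examples of application}\label{sec.appli}

In \cite{AT}, the d\'evissage recovers the Poisson boundary of rotationally symmetric manifolds. We extend that example in two directions.

\subsection{Brownian motion on warped products}

Let $(X,g_X)$ and $(Y,g_Y)$ be any Riemannian manifolds and $f$ a smooth positive function on $X$. Suppose that $Y$ and $M=(X\times Y,\ g_X+f^2g_Y)$ are stochastically complete. For Martin boundaries of such products under analytic assumptions on the factors, see \cite{Mur}.

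\begin{theo}
For Brownian motion on $M$, the process $y_t$ converges almost surely on the event $\{\int_0^\infty f(x_t)^{-2}dt<\infty\}$, and the d\'evissage holds on this event.
\end{theo}

\begin{proof}
The generator is $\frac12\Delta_X+\frac d2\nabla\log f+\frac12f^{-2}\Delta_Y$. So $y_t$ is an independent Brownian motion on $Y$ run with the clock $\int f(x_t)^{-2}dt$, which gives the convergence. Write $\Delta_X$ and $\Delta_Y$ in H\"ormander form. Then $\kappa_U(x)\le C_Uf(x)^{-2}$ for every coordinate ball $U$, and Theorem \ref{theo.lip} applies.
\end{proof}

\subsection{Brownian motion on manifolds with a pole}

Let $M$ be a manifold of dimension $n\ge2$ with a pole, and write its metric as $dr^2+g_r$ in polar coordinates $(r,\vartheta)\in(0,\infty)\times\mathbb S^{n-1}$. Then
\[
\Delta=\partial_r^2+h(r,\vartheta)\partial_r+\Delta_{g_r},\qquad h=\Delta r .
\]
In general the radius is not a sub-diffusion. Write $\frac12\Delta_{g_r}=V_0+\frac12\sum V_j^2$ in any smooth way, and define $a(r)$ as in Hypothesis \ref{h.feed}, using the round metric.

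\begin{theo}\label{theo.pole}
Suppose that there are $\delta,q,C>0$ and $p>2+2q$ such that, for large $r$,
\[
\frac{1+\delta}r\le h\le Cr,\qquad|\nabla_\vartheta h|+|\nabla_\vartheta^2h|\le Cr^{q-1},\qquad a(r)\le Cr^{-p}.
\]
Then the angle $\vartheta_t$ of Brownian motion converges almost surely. Its limit has an absolutely continuous law and generates the Poisson boundary.
\end{theo}

\begin{proof}
The pole is polar, so we work on $X\times Y=(0,\infty)\times\mathbb S^{n-1}$. Take for $\Op^X$ the radial operator frozen at some $\vartheta_0$, with $U_1=\partial_r$ and $c=\frac12(h(r,\vartheta)-h(r,\vartheta_0))$. We have $h=(n-1)/r+O(r)$ near $0$ and $h\le Cr$ at infinity. So the frozen diffusions do not explode, and their scale functions are unbounded at $0$. Their bounded harmonic functions are therefore constant. By Theorem \ref{theo.feed}, it remains to check the integral condition.

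By the comparison theorem, $r_t$ dominates the one-dimensional diffusion with drift $\frac12\min_\vartheta h$. With $v=\exp\int\min_\vartheta h$, the latter tends to infinity, and its Green density is at most $2v(r)\int_r^\infty ds/v(s)\le2r/\delta$ for large $r$. By Markov's inequality and the Borel--Cantelli lemma, the total time spent by $r_t$ below $2^k$ is almost surely $O(k^24^k)$. Let $r_t^*=\max_{s\le t}r_s$. Summing over dyadic shells, we get $K_t\le(r_t^*)^{2q+o(1)}$.

The function $r^{-\delta}$ is superharmonic for large $r$. So for $\eps\in(0,1)$ and large $k$, the probability of returning from level $2^k$ to level $2^{(1-\eps)k}$ is at most $2^{-\eps\delta k}$. Hence $r_t^*\le r_t^{1+o(1)}$ almost surely, and the dyadic shell of index $k$ contributes at most
\[
2^{k(2-p+2q\beta+o(1))}
\]
to $\int_0^\infty a(r_t)K_t^\beta dt$. This is summable when $\beta>1$ is close enough to $1$.
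\end{proof}

\begin{remark}
Suppose that $g_r=f(r,\vartheta)^2d\vartheta^2$. One may take $V_j=e_j/f$, where the $e_j$ are the round gradients of the Euclidean coordinates, and $V_0=\frac{n-2}2f^{-2}\nabla_\vartheta\log f$. Theorem \ref{theo.pole} then applies when $f=r^{\alpha(\vartheta)}$ for large $r$, with any smooth $\alpha>1$. Euclidean space shows that $\alpha\equiv1$ must be excluded. It also applies when $f=\exp(r^{\alpha(\vartheta)})$ for large $r$, with $\alpha$ smooth and $0<\alpha\le2$. If $\alpha$ takes values on both sides of $1$, the radial curvature then tends to $0$ along some rays and to $-\infty$ along others.
\end{remark}

\end{document}
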